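# Polynomiality of stretched Macdonald and Jack structure constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the structure constants of Macdonald polynomials at $t=q^k$, for every positive integer $k$ and every reduced root system. We show that, after multiplication by an explicit product, they are given by a single exponential quasipolynomial on each closed region of the Horn cone. The formula is exact at every lattice point, including singular weights and points on walls. In particular, a stretched Jack Littlewood–Richardson coefficient with parameter $1/k$ is a polynomial in the stretching factor divided by explicit linear factors. This extends the theorem of Derksen–Weyman and Rassart, which is the case $k=1$, and it fails for every other positive Jack parameter. We also prove a reciprocity law, factor the jumps across walls, and find the exact degree in the Jack case.

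**Contents.** 1. Introduction. 2. Results. 3. Proofs of main results. 4. Preliminary results. 5. Decomposition. 6. Unstable terms. 7. Semistable terms. Appendix A. The degree. Appendix B. Positivity of leading terms.

## 1. Introduction

Multiplicities in representation theory tend to be piecewise polynomial functions of highest weights. The best known instance concerns the Littlewood–Richardson coefficients $c^\lambda_{\mu\nu}$. King, Tollu, and Toumazet [KTT] conjectured that the *stretched* coefficient $c^{N\lambda}_{N\mu,N\nu}$ is a polynomial in $N$. This was proved by Derksen and Weyman [DW] and by Rassart [Ra]. Rassart showed more precisely that the Horn cone is a finite union of closed cones, on each of which $c^\lambda_{\mu\nu}$ is one polynomial. For other root systems, the corresponding quasipolynomiality is a case of the "quantization commutes with reduction" theorem of Meinrenken and Sjamaar [MS]; see also [Pa, SV].

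The force of these theorems is that they hold at every lattice point. Statements valid only for large $N$ are available more widely, most recently for Schubert structure constants [PS, Al].

Jack and Macdonald polynomials deform the Schur polynomials, and their structure constants $f^\lambda_{\mu\nu}$ deform $c^\lambda_{\mu\nu}$. They have been studied since Stanley's conjectures of 1989 [St]. There is a general formula in terms of alcove walks [Yi], and there has been much work on product formulas when $c^\lambda_{\mu\nu}=1$; see [Na], the recent account [Re], and the conjectures in [Mi]. Stretching also arises in random matrix theory. It relates these constants to the Horn problem for real and quaternionic matrices [CZ] and to the addition of $\beta$-ensembles [GM]. We know of no analogue of the polynomiality theorem for them beyond the cases covered by product formulas.

We prove such an analogue when $t=q^k$, for all reduced root systems and any number of factors. After an explicit normalization, the following statements hold.

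1. On each closed region of the Horn cone, the structure constant is one exponential quasipolynomial. The regions do not depend on $k$, and in type A there is no periodicity.
2. These functions obey a reciprocity law.
3. The functions attached to adjacent regions agree on a strip parallel to their common wall, of width proportional to $k$.
4. For Jack polynomials in $n$ variables they are polynomials, of maximal degree exactly $(4k-3)\binom n2-n+1$.

The case $k=2$ contains the quaternionic zonal polynomials. We do not prove Stanley's positivity conjecture. Appendix B proves its continuous version, for all $\beta>0$, when one spectrum is narrower than the gaps of the other.

The proofs for $k=1$ use the fact that $c^\lambda_{\mu\nu}$ counts lattice points or invariant sections. No such interpretation of $f^\lambda_{\mu\nu}$ is available to us. What survives is Chalykh's analogue of the Weyl character formula [Ch]. Its terms involve the shifted weights $\lambda+k\rho$ and have poles of order growing with $k$, so a direct expansion gives polynomiality only for large $N$. We show that all the corrections vanish. The argument has three steps.

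1. We decompose the expansion of the denominator into terms indexed by Levi subsystems. The term of the full root system is an exponential quasipolynomial. This is Paradan's decomposition [Pa], in the combinatorial form used by Szenes and Vergne [SV], whose overall plan we follow.

2. We show that a term vanishes when the corresponding Horn problem for the Levi subgroup has no solution. This is the main step, since there is no quotient variety whose emptiness would force the vanishing. We use instead an induction by wall-crossing, which needs only the divisibility conditions defining Chalykh's function.

3. We show that each remaining correction is supported in an open half-space, and so has no constant term. The dependence on $k$ in this estimate collects into $k$ times the quantity that appears for $k=1$. Schubert geometry determines its sign.

Section 2 states the results, and Section 3 deduces them from three propositions, one for each step. Section 4 reviews the facts that we quote. Sections 5, 6, and 7 prove the propositions. Appendix A computes the degree, and Appendix B concerns positivity.

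## 2. Results

### 2.1. Definitions

Let $R$ be an irreducible reduced root system spanning a Euclidean space $\mathfrak a$, with short roots of squared length $2$. Let $R_+$ be a positive system, $d=|R_+|$, and $\rho=\frac12\sum_{\alpha\in R_+}\alpha$. Write $W$ for the Weyl group, $\Lambda$ for the weight lattice, and $\Lambda_0$ for the root lattice. Fix integers $k\ge1$ and $m\ge3$.

We work over $\mathbb K=\bigcup_{j\ge1}\mathbb C(q^{1/j})$. Either $q_\alpha=q$ for all roots, or $q_\alpha=q^{\langle\alpha,\alpha\rangle/2}$ for all roots; both conventions are allowed. Set $[x]_\alpha=(q_\alpha^{x/2}-q_\alpha^{-x/2})/(q_\alpha^{1/2}-q_\alpha^{-1/2})$.

Let $\mathcal A=\mathbb K[\frac12\Lambda]$, with basis $e^v$, involution $\overline{e^v}=e^{-v}$, and constant term $\operatorname{CT}$. Define
$$\delta_\alpha=\prod_{|j|<k}\big(q_\alpha^{j/2}e^{\alpha/2}-q_\alpha^{-j/2}e^{-\alpha/2}\big),\qquad \delta=\prod_{\alpha\in R_+}\delta_\alpha,\qquad V=\prod_{\alpha\in R_+}(e^{\alpha/2}-e^{-\alpha/2}).$$
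Up to a power of $q$, the product $(-1)^{kd}V\delta$ is Macdonald's weight $\prod_{\alpha\in R}\prod_{j=0}^{k-1}(1-q_\alpha^je^\alpha)$. We put
$$\langle f\rangle=\frac{(-1)^{kd}}{|W|}\operatorname{CT}(V\delta f).$$

The Macdonald polynomials $P_\lambda$ with $t_\alpha=q_\alpha^k$ are the $W$-invariant polynomials that are unitriangular in the orbit sums and orthogonal for $\langle f\bar g\rangle$ [Ma2]. They are regular at $q=1$, where they become the Heckman–Opdam polynomials. We have $\overline{P_\lambda}=P_{\lambda^*}$, where $\lambda^*=-w_0\lambda$. The norm formula [Che] reads
$$\langle P_\lambda\overline{P_\lambda}\rangle=\frac{b_+(\lambda)}{b_-(\lambda)},\qquad b_\pm(\lambda)=\prod_{\alpha\in R_+}\prod_{j=1}^{k-1}\big[\langle\lambda+k\rho,\alpha^\vee\rangle\pm j\big]_\alpha .$$

For a tuple $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^m)$ of dominant weights, define
$$I(\boldsymbol\lambda)=\Big\langle\prod_{a=1}^m b_-(\lambda^a)P_{\lambda^a}\Big\rangle .$$
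This vanishes off the lattice $\Gamma=\{\boldsymbol\lambda\in\Lambda^m:\sum_a\lambda^a\in\Lambda_0\}$. If $P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}P_\lambda$, then
$$I(\mu,\nu,\lambda^*)=b_-(\mu)\,b_-(\nu)\,b_+(\lambda)\,f^\lambda_{\mu\nu}.\tag{2.1}$$

Let $G$ be the simply connected complex group with root system $R$, and $U$ a maximal compact subgroup with Lie algebra $\mathfrak u$. We regard $\mathfrak a$ as a Cartan subspace of $\mathrm i\mathfrak u$ and extend the inner product invariantly. For $w\in W^m$ and $\theta\in\mathfrak a^m$, write
$$w\theta=(w_a\theta^a)_a,\qquad \sigma_w\theta=\sum_aw_a\theta^a,\qquad \operatorname{sgn}w=\prod_a\operatorname{sgn}w_a .$$
Also set $\boldsymbol\rho=(\rho,\dots,\rho)$.

**Definition 2.1.** The *Horn cone* $\mathcal H$ is the set of dominant $\theta\in\mathfrak a^m$ with $0\in\sum_aU\cdot\theta^a$. A *wall* is a hyperplane $\{\theta:\langle h,\sigma_w\theta\rangle=0\}$, where $w\in W^m$ and $h^\perp$ is a hyperplane spanned by roots. A *region* is a connected component of the set of strictly dominant $\theta$ lying on no wall.

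The cone $\mathcal H$ is a union of closures of regions (see Lemma 4.2).

**Definition 2.2.** A *$q$-quasipolynomial* on a lattice is a finite sum of functions $p(v)\zeta(v)q^{l(v)}$. Here $p$ is a polynomial over $\mathbb K$, $\zeta$ is a character of finite order, and $l$ is a rational linear form. It is a *$q$-polynomial* if every $\zeta$ is trivial.

### 2.2. Results

Our first theorem gives the exact formula on closed regions. The second describes the functions that occur in it.

**Theorem 2.3.** *For every region $\mathfrak c\subset\mathcal H$ there is a $q$-quasipolynomial $\Phi_{\mathfrak c}$ on $\Gamma$, given by (3.4) below, such that*
$$I(\boldsymbol\lambda)=\Phi_{\mathfrak c}(\boldsymbol\lambda)\qquad\text{for all }\boldsymbol\lambda\in\Gamma\cap\overline{\mathfrak c}.$$
*In type A it is a $q$-polynomial. For dominant $\boldsymbol\lambda\notin\mathcal H$ we have $I(\boldsymbol\lambda)=0$.*

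Put $\Phi_{\mathfrak c}=0$ for regions outside $\mathcal H$, and set
$$\tau(h)=\frac12\sum_{\alpha\in R_+}|\langle\alpha,h\rangle|=\max_{w\in W}\langle h,w\rho\rangle .$$

**Theorem 2.4.** *The following hold for all $\boldsymbol\lambda\in\Gamma$, dominant or not.*

1. *$\Phi_{\mathfrak c}(-\boldsymbol\lambda-2k\boldsymbol\rho)=(-1)^{md+\dim\mathfrak a}\,\Phi_{\mathfrak c}(\boldsymbol\lambda)$.*
2. *If $\mathfrak c$ and $\mathfrak c'$ share a facet on the wall $\langle h,\sigma_w\theta\rangle=0$, then $\Phi_{\mathfrak c}(\boldsymbol\lambda)=\Phi_{\mathfrak c'}(\boldsymbol\lambda)$ whenever*
$$|\langle h,\sigma_w(\boldsymbol\lambda+k\boldsymbol\rho)\rangle|<k(m-2)\tau(h).$$

We now specialize to Jack polynomials with parameter $1/k$, in the convention of [St, Ma1]. Let $n\ge2$, and let $\lambda,\mu,\nu$ be partitions with at most $n$ parts and $|\lambda|=|\mu|+|\nu|$. The right side of (2.1) becomes
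$$F^\lambda_{\mu\nu}=f^\lambda_{\mu\nu}\prod_{i<j}\prod_{s=1}^{k-1}\big(\mu_i-\mu_j+k(j-i)-s\big)\big(\nu_i-\nu_j+k(j-i)-s\big)\big(\lambda_i-\lambda_j+k(j-i)+s\big).$$
The walls are the zero sets of the forms
$$E=\sum_{i\in K_1}\mu_i+\sum_{i\in K_2}\nu_i-\sum_{i\in K_3}\lambda_i,\qquad |K_1|=|K_2|=|K_3|=r,\quad 0<r<n.$$

**Corollary 2.5.**

1. *On the closure of each region in $\mathcal H$, $F^\lambda_{\mu\nu}$ is a polynomial in $(\lambda,\mu,\nu)$. For every triple, $F^{N\lambda}_{N\mu,N\nu}$ is a polynomial in $N\ge1$.*
2. *The jump of this polynomial across the wall $E=0$ is divisible by $\prod_j(E-j)$, where $j$ runs over $kr(n-r)-1$ consecutive integers.*
3. *The largest degree of these polynomials is $(4k-3)\binom n2-n+1$.*

For $k=1$, factorizations of this kind go back to [BGR]; see also [BV].

For an example, take $R=A_1$ and weights $a,b,c$ satisfying the triangle inequalities, with $s=(a+b+c)/2\in\mathbb Z$. Rogers' linearization formula gives
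$$I(a,b,c)=\prod_{j=1}^{k-1}\frac{[s-a+j]\,[s-b+j]\,[s-c+j]\,[s+k+j]}{[j]},$$
in which each of the above statements is visible.

**Remark 2.6.** Integrality of $k$ is necessary. For Jack parameter $1/k$ with $k>0$ real, the Pieri rule shows that $g(N)=f^{(N,N)}_{(N),(N)}$ satisfies
$$\frac{g(N+1)}{g(N)}=\frac{(N+2k)(N+1)}{(N+k)(N+k+1)}.$$
If $g$ is rational, the zeros and poles of this ratio agree modulo $\mathbb Z$. This forces $k\in\mathbb Z$.

## 3. Proofs of main results

After fixing notation and recalling the Weyl formula, we state one proposition for each step described in the introduction. Section 3.6 derives the results from them.

### 3.1. Notation

A *Levi subspace* is a subspace $L\subset\mathfrak a$ spanned by roots; $L=0$ is allowed. Let $W_L$ be the Weyl group of $R\cap L$, let $d_L=|R_+\cap L|$, and let $\delta_L=\prod_{\alpha\in R_+\cap L}\delta_\alpha$. We write $\xi_L$ for the orthogonal projection of $\xi$ onto $L$.

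A vector $\xi\in\mathfrak a$ is *$L$-generic* if $\xi_L$ lies in no Levi subspace properly contained in $L$. A tuple $\theta\in\mathfrak a^m$ is *$L$-generic* if $\sigma_u\theta$ is so for every $u\in W_L^m$. Throughout, $\varepsilon$ denotes a sufficiently small positive number.

A *series* is an arbitrary formal sum $Y=\sum_{v\in\frac12\Lambda}y_ve^v$. Series form an $\mathcal A$-module. Put $\operatorname{ord}_hY=\inf\{\langle v,h\rangle:y_v\ne0\}$.

For $h\in\mathfrak a$, define the series
$$S_L(h)=\prod_{\alpha\in R_+\cap L,\ \langle\alpha,h\rangle\neq0}\delta_\alpha^{1-m}.$$
Each factor is expanded in increasing powers of $e^{\alpha}$ if $\langle\alpha,h\rangle>0$, and of $e^{-\alpha}$ otherwise. We abbreviate $S(h)=S_{\mathfrak a}(h)$.

Only finitely many terms of $S_L(h)$ have $\langle v,h\rangle$ below a given bound. Hence $S_L(h)Y$ is defined whenever $\operatorname{ord}_hY>-\infty$. If $M$ is the span of the roots in $L\cap h^\perp$, then
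$$(\delta_L/\delta_M)^{m-1}S_L(h)=1,\qquad S_L(h+\varepsilon h')=S_L(h)S_M(h').\tag{3.1}$$
Moreover, $\operatorname{ord}_hS(h)=(m-1)(2k-1)\tau(h)$.

### 3.2. Weyl formula

An element $f\in\mathcal A$ is *quasi-invariant* if $\delta_\alpha$ divides $f-s_\alpha f$ for every $\alpha\in R_+$. The following result is due to Chalykh. Section 4.1 compares our notation with his.

**Lemma 3.1** ([Ch], [CE, Section 3])**.** *For $\ell\in\Lambda$ there are elements $\psi_\ell=\sum_\gamma c_\gamma(\ell)e^{\ell+\gamma}$, where $\gamma$ runs over the weights in the convex hull of $(k-1)W\rho$, with the following properties.*

1. *Each $c_\gamma(\ell)$ is a $\mathbb K$-linear combination of functions $q^{l(\ell)}$, with $l$ a rational linear form.*
2. *Each $\psi_\ell$ is quasi-invariant, and $\overline{\psi_\ell}=\psi_{-\ell}$.*
3. *For dominant $\lambda$, we have $\sum_{w\in W}\operatorname{sgn}(w)\,w\psi_{\lambda+k\rho}=\delta\, b_-(\lambda)P_\lambda$.*

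### 3.3. Decomposition

The next proposition is proved in Section 5.

**Proposition 3.2.** *For every Levi subspace $L$ and $L$-generic $\xi$, there is a series $D_L(\xi)$ supported in $L$. It is a locally constant function of $\xi_L$ and has the following properties.*

1. *Suppose $\xi_0\in L$ lies on exactly one Levi hyperplane $M=L\cap h^\perp$ of $L$, where $h\in L$. Then $\xi_0$ is $M$-generic, and*
$$D_L(\xi_0+\varepsilon h)-D_L(\xi_0-\varepsilon h)=\big(S_L(-h)-S_L(h)\big)D_M(\xi_0).$$
2. *We have $\overline{D_L(\xi)}=(-1)^{(m-1)d_L+\dim L}D_L(\xi)$. If $L\neq0$, then $\delta_L^{m-1}D_L(\xi)=0$.*
3. *For fixed $v_0$, the coefficient of $e^{v_0+v}$ in $D_{\mathfrak a}(\xi)$ is a $q$-quasipolynomial in $v\in\Lambda_0$. In type A it is a $q$-polynomial.*
4. *For $\xi$ outside a finite union of hyperplanes, and for every $L$, the vector $\xi$ is $L$-generic and the roots orthogonal to $\xi-\xi_L$ are exactly those in $L$. For such $\xi$,*
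$$S(\rho)=\sum_LS(\xi-\xi_L)\,D_L(\xi).\tag{3.2}$$

We call $\theta\in\mathfrak a^m$ *admissible* if it is strictly dominant and every $\sigma_w\theta$ avoids the hyperplanes in part 4. Admissible tuples are dense in the dominant cone.

### 3.4. Unstable terms

Let $U_L$ be the centralizer of $L^\perp$ in $U$. A tuple $\theta\in\mathfrak a^m$ is *$L$-semistable* if there are $A_a\in U_L\cdot\theta^a$ with $\sum_aA_a\in L^\perp$. In that case $\sum_aA_a$ is the projection of $\sum_a\theta^a$ onto $L^\perp$. Otherwise $\theta$ is *$L$-unstable*. Semistability is a closed condition. It is invariant under $W_L^m$ and depends only on the projections $\theta^a_L$.

For $L$-generic $\theta$ and $f=(f^1,\dots,f^m)\in\mathcal A^m$, define
$$Z_L(\theta,f)=\sum_{u\in W_L^m}\operatorname{sgn}(u)\Big(\prod_{a=1}^mu_af^a\Big)D_L(\sigma_u\theta).$$
By an *$L$-wall* we mean a hyperplane $\{\theta\in L^m:\sigma_u\theta\in M\}$, where $u\in W_L^m$ and $M$ is a Levi hyperplane of $L$. The following is proved in Section 6.

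**Proposition 3.3.**

1. *Suppose $\theta_0\in L^m$ lies on exactly one $L$-wall, with normal $\eta\in L^m$. Then $Z_L(\theta_0+\varepsilon\eta,f)-Z_L(\theta_0-\varepsilon\eta,f)$ is a finite sum of terms*
$$\pm\big(S_L(-h)-S_L(h)\big)Z_M(u\theta_0,uf).$$
*In each term, $u\in W_L^m$ satisfies $u\eta=(h,\dots,h)$, the space $M=L\cap h^\perp$ is a Levi subspace containing $\sigma_u\theta_0$, and $u\theta_0$ is $M$-generic.*
2. *If $\theta$ is $L$-generic and $L$-unstable, and all $f^a$ are quasi-invariant, then $Z_L(\theta,f)=0$.*

### 3.5. Semistable terms

For $h\in\mathfrak a$ and $w\in W^m$, set
$$\kappa(h,w)=\langle h,\sigma_w\boldsymbol\rho\rangle+(m-2)\tau(h).\tag{3.3}$$
This number does not involve $k$. Its sign is determined in Section 7.

**Proposition 3.4.** *Let $\theta$ be admissible, let $L\ne\mathfrak a$, and suppose $w\theta$ is $L$-semistable. Let $h$ be the projection of $\sigma_w\theta$ onto $L^\perp$. Then $\kappa(h,w)\ge0$, and the inequality is strict if $\theta\in\mathcal H$.*

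### 3.6. Proofs

For $\boldsymbol\lambda\in\Gamma$, write $\Psi(\boldsymbol\lambda)=(\psi_{\lambda^a+k\rho})_a$. For a region $\mathfrak c$ and any $\theta\in\mathfrak c$, define
$$\Phi_{\mathfrak c}(\boldsymbol\lambda)=\frac{(-1)^{kd}}{|W|}\operatorname{CT}\big(V\,Z_{\mathfrak a}(\theta,\Psi(\boldsymbol\lambda))\big).\tag{3.4}$$
This does not depend on $\theta\in\mathfrak c$. By Proposition 3.3(2), it is zero for regions outside $\mathcal H$, in agreement with our convention.

We will use one estimate repeatedly. Suppose $h\perp L$ and $w\theta$ is $L$-generic. The group $W_L$ fixes $h$, and $D_L$ is supported in $h^\perp$. Also $\operatorname{ord}_hV=-\tau(h)$, and Lemma 3.1 gives
$$\operatorname{ord}_h(w_a\psi_\ell)\ge\langle h,w_a\ell\rangle-(k-1)\tau(h).$$
Since $(m-1)(2k-1)-1-m(k-1)=k(m-2)$, we obtain
$$\operatorname{ord}_h\big(V\,S(h)\,Z_L(w\theta,w\Psi(\boldsymbol\lambda))\big)\ge\langle h,\sigma_w\boldsymbol\lambda\rangle+k\,\kappa(h,w).\tag{3.5}$$
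The constant term of this series vanishes if the right side is positive.

**Proof of Theorem 2.3.** Expand $V$ and the $\psi_{\lambda^a+k\rho}$ in (3.4). This writes $\Phi_{\mathfrak c}$ as a finite linear combination of products of $\prod_ac_{\gamma_a}(\lambda^a+k\rho)$ with the coefficient of $e^{v_0-\sigma_w\boldsymbol\lambda}$ in $D_{\mathfrak a}(\sigma_w\theta)$. Here $v_0$ does not depend on $\boldsymbol\lambda$, and $\sigma_w\boldsymbol\lambda\in\Lambda_0$. By Lemma 3.1(1) and Proposition 3.2(3), $\Phi_{\mathfrak c}$ has the stated form.

Now let $\boldsymbol\lambda\in\Gamma$ be dominant. Since $\delta^{m-1}S(\rho)=1$, Lemma 3.1(3) gives
$$\delta\prod_ab_-(\lambda^a)P_{\lambda^a}=\sum_{w\in W^m}\operatorname{sgn}(w)\Big(\prod_aw_a\psi_{\lambda^a+k\rho}\Big)S(\rho).$$
Fix an admissible $\theta$, and in the term indexed by $w$ apply (3.2) with $\xi=\sigma_w\theta$. The projection $h=h(L,w)$ of $\sigma_w\theta$ onto $L^\perp$ is constant on each coset $W_L^mw$. Therefore
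$$I(\boldsymbol\lambda)=\frac{(-1)^{kd}}{|W|}\sum_L\ \sum_{w\in W_L^m\backslash W^m}\operatorname{sgn}(w)\operatorname{CT}\big(V\,S(h)\,Z_L(w\theta,w\Psi(\boldsymbol\lambda))\big).\tag{3.6}$$
By Proposition 3.3(2), only terms with $w\theta$ $L$-semistable can contribute.

Suppose first that $\boldsymbol\lambda\in\overline{\mathfrak c}$ with $\mathfrak c\subset\mathcal H$, and choose $\theta\in\mathfrak c$. The term $L=\mathfrak a$ is $\Phi_{\mathfrak c}(\boldsymbol\lambda)$. Consider a semistable term with $L\ne\mathfrak a$. The vector $h$ lies in a face of a Weyl chamber spanning $L^\perp$, so it is a positive combination of the edges $\omega_i$ of that face. Edges of a Weyl chamber have nonnegative inner products, and hence
$$\langle\omega_i,\sigma_w\theta\rangle=\langle\omega_i,h\rangle>0 .$$
Each form $\langle\omega_i,\sigma_w\,\cdot\,\rangle$ defines a wall, so it is nonnegative on $\overline{\mathfrak c}$. Thus $\langle h,\sigma_w\boldsymbol\lambda\rangle\ge0$. Proposition 3.4 gives $\kappa(h,w)>0$, and the term vanishes by (3.5). This proves $I(\boldsymbol\lambda)=\Phi_{\mathfrak c}(\boldsymbol\lambda)$.

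Suppose next that $\boldsymbol\lambda\notin\mathcal H$, and choose $\theta$ close to $\boldsymbol\lambda$. If $w\boldsymbol\lambda$ is $L$-unstable, so is $w\theta$, and the term vanishes. If $w\boldsymbol\lambda$ is $L$-semistable, the projection $h_0$ of $\sigma_w\boldsymbol\lambda$ onto $L^\perp$ is nonzero, since otherwise $\boldsymbol\lambda\in\mathcal H$. Then $L\neq\mathfrak a$, and $\langle h,\sigma_w\boldsymbol\lambda\rangle=\langle h,h_0\rangle>0$ for $\theta$ close enough. Proposition 3.4 and (3.5) dispose of all remaining terms, so $I(\boldsymbol\lambda)=0$. ∎

**Proof of Theorem 2.4.** The involution $Y\mapsto\overline Y$ preserves constant terms. It multiplies $V$ by $(-1)^d$ and $D_{\mathfrak a}$ by $(-1)^{(m-1)d+\dim\mathfrak a}$. It sends $\Psi(\boldsymbol\lambda)$ to $\Psi(-\boldsymbol\lambda-2k\boldsymbol\rho)$. Applying it in (3.4) proves part 1.

For part 2, apply Proposition 3.3(1) with $L=\mathfrak a$ and $\eta=(w_a^{-1}h)_a$, at a point $\theta_0$ of the common facet lying on no other wall. Then $\Phi_{\mathfrak c}-\Phi_{\mathfrak c'}$ is a linear combination of the numbers
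$$\operatorname{CT}\big(V\,S(\pm h')\,Z_M(u\theta_0,u\Psi(\boldsymbol\lambda))\big),\qquad u\eta=(h',\dots,h'),\quad h'\perp M .$$
Here $\tau(h')=\tau(h)$ and $\langle h',\sigma_u\,\cdot\,\rangle=\langle h,\sigma_w\,\cdot\,\rangle$. The right side of (3.5) for $\pm h'$ is therefore
$$\pm\langle h,\sigma_w(\boldsymbol\lambda+k\boldsymbol\rho)\rangle+k(m-2)\tau(h),$$
which is positive for both signs. ∎

**Proof of Corollary 2.5.** Take $R=A_{n-1}$ and $m=3$. Substitute $q=e^z$ in $\Phi_{\mathfrak c}$ and take the coefficient of $z^0$ in the Laurent expansion at $0$. The coefficients of $\Phi_{\mathfrak c}$ have poles of bounded order, so the result is a polynomial in $\boldsymbol\lambda$. The same operation sends $I(\boldsymbol\lambda)$ to its value at $q=1$. Since closed regions and $\mathcal H$ are cones, part 1 follows from Theorem 2.3 and (2.1).

The form $E$ corresponds to $h=(1^r,0^{n-r})-\frac rn(1^n)$, for which $\tau(h)=r(n-r)/2$. The condition in Theorem 2.4(2) confines $E$ to an open interval of length $kr(n-r)$. This interval contains $kr(n-r)-1$ consecutive integers $j$. The lattice points of each hyperplane $E=j$ are Zariski dense in it, and part 2 follows. Part 3 is proved in Appendix A. ∎

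## 4. Preliminary results

### 4.1. Quasi-invariants

In [Ch, CE], the element $e^v$ is written as the function $q^{\langle v,x\rangle}$. The normalized Baker–Akhiezer function $\psi(\ell,x)$ with multiplicities $k-1$ has the form stated in Lemma 3.1. It is characterized by the conditions
$$\psi\big(\ell,x+\tfrac j2\alpha'\big)=\psi\big(\ell,x-\tfrac j2\alpha'\big)\quad\text{whenever }q^{\langle\alpha,x\rangle}=1,\quad 1\le j<k,\tag{4.1}$$
together with the value of its leading coefficient. Here $\alpha'$ is the multiple of $\alpha$ with $q^{\langle\alpha,\alpha'\rangle/2}=q_\alpha$. Our $\psi_\ell$ is this function divided by a constant, chosen so that $c_{(k-1)\rho}(\lambda+k\rho)=b_-(\lambda)$.

The form of the coefficients, the symmetries $\psi(-\ell,-x)=\psi(w\ell,wx)=\psi(\ell,x)$, and the Weyl formula are in [Ch, Sections 3–5] and [CE, Section 3]. In type A the Weyl formula was proved earlier in [ES].

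For $\ell\in\Lambda$, condition (4.1) says that $\psi_\ell-s_\alpha\psi_\ell$ vanishes wherever $e^\alpha=q_\alpha^{j}$ with $0<|j|<k$. It vanishes automatically where $e^\alpha=1$. This is quasi-invariance in our sense.

**Lemma 4.1.** *If $f$ is quasi-invariant, then so is $wf$ for every $w\in W$. Moreover, $\delta_L$ divides $\sum_{u\in W_L}\operatorname{sgn}(u)\,uf$.*

*Proof.* The group $W$ permutes the $\delta_\alpha$ up to sign, which gives the first claim. Pairing $u$ with $s_\alpha u$ shows that the sum is divisible by $\delta_\alpha$ for each $\alpha\in R_+\cap L$. These elements are pairwise coprime in the unique factorization domain $\mathcal A$. ∎

### 4.2. Horn cones

We use the following standard facts. They are due to Klyachko in type A and to Berenstein and Sjamaar in general; see [Kl, BS] and the survey [Ku].

**Lemma 4.2.** *For every Levi subspace $L$, the $L$-semistable tuples in $L^m$ that are dominant for $R_+\cap L$ form a closed convex cone $\mathcal H_L$. The cone $\mathcal H=\mathcal H_{\mathfrak a}$ has nonempty interior, and it is cut out of the dominant cone by half-spaces bounded by walls.*

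## 5. Decomposition

We prove Proposition 3.2. Formula (5.1) below is the usual inversion of a Harder–Narasimhan recursion by the Langlands combinatorial lemma; compare [Rei]. Parts 1 and 4 are versions of Paradan's formulas [Pa, BV, SV]. We include proofs because our denominators are deformed.

The hyperplanes $\alpha^\perp$, for $\alpha\in R\cap L$, divide $L$ into relatively open simplicial cones. We call these *faces*, and include $\{0\}$ among them. The one-dimensional faces, or *edges*, are the rays normal to Levi hyperplanes of $L$. Choose a point $h_F$ in each face $F$, and define
$$D_L(\xi)=\sum_F(-1)^{\dim F}S_L(h_F+\varepsilon\rho).\tag{5.1}$$
The sum is over faces all of whose edges have positive inner product with $\xi$. This series is supported in $L$ and is locally constant on $L$-generic vectors. Also $D_0=1$.

**Proof of part 1.** A proper Levi subspace of $M$ can be extended, using a root in $L\setminus M$, to a second Levi hyperplane of $L$. Hence $\xi_0$ is $M$-generic.

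The only edges orthogonal to $\xi_0$ are those of $\pm h$. So the faces counted at $\xi_0+\varepsilon h$ but not at $\xi_0-\varepsilon h$ are those that have $h$ as an edge and whose other edges are positive on $\xi_0$.

Projection onto $M$ is a bijection from the faces with edge $h$ to the faces of $M$. It lowers dimension by one, maps the other edges to edges, and preserves their inner products with $\xi_0$. By (3.1), these faces contribute $-S_L(h)D_M(\xi_0)$. In the same way, the faces counted only at $\xi_0-\varepsilon h$ contribute $-S_L(-h)D_M(\xi_0)$. ∎

**Lemma 5.1.** *If $L\ne0$, and $\xi$ is $L$-generic and strictly dominant for $R_+\cap L$, then $D_L(\xi)=0$.*

*Proof.* Each term of (5.1) is the expansion of $\delta_L^{1-m}$ attached to some Weyl chamber $C$ of $L$. Let $\beta_1,\dots,\beta_r$ be the simple roots of $C$, with dual basis $\omega_1,\dots,\omega_r$, and write $\xi_L=\sum_ic_i\beta_i$.

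The face with edges $\{\omega_i:i\in A\}$ gives the chamber $C$ exactly when $\beta_i\in R_+$ for all $i\notin A$. It is counted exactly when $c_i>0$ for all $i\in A$. The total coefficient of $C$ is therefore the sum of $(-1)^{|A|}$ over
$$\{i:\beta_i\notin R_+\}\subset A\subset\{i:c_i>0\}.$$
This sum is zero unless the two outer sets coincide. If they coincide, then $c_i\langle\xi,\beta_i\rangle<0$ for every $i$. Summing gives $|\xi_L|^2<0$, which is impossible. ∎

**Proof of parts 2 and 3.** Let $L\neq0$. Join $\xi_L$ to a strictly dominant generic vector by a path crossing one Levi hyperplane at a time. By part 1 and Lemma 5.1, $D_L(\xi)$ is a finite sum of series
$$Y=\pm\big(S_L(-h)-S_L(h)\big)D_M(\xi_0),\qquad\dim M=\dim L-1 .$$
By (3.1), $(\delta_L/\delta_M)^{m-1}Y=0$. Since $\overline{\delta_\alpha}=-\delta_\alpha$, we also have
$$\overline{S_L(h)}=(-1)^{(m-1)(d_L-d_M)}S_L(-h).$$
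Part 2 follows by induction on $\dim L$.

Let $\Omega\subset\mathbb K^\times$ be the group generated by the roots of unity and the rational powers of $q$. In type A, take $\Omega=q^{\mathbb Z}$ instead. We claim that, for each $\alpha\in R\cap L$, the series $D_L(\xi)$ is annihilated by a nonzero polynomial in $e^\alpha$ whose roots lie in $\Omega$. It suffices to prove this for each $Y$.

By induction, $Y$ is annihilated by such a polynomial in $e^\beta$ for every $\beta\in R\cap M$. It is also annihilated by
$$\prod_{\alpha\in(R_+\cap L)\setminus M}\ \prod_{|j|<k}(e^\alpha-q_\alpha^j)^{m-1}.$$
A common zero of these elements is a character of the lattice generated by $R\cap L$. On some set of roots spanning $L$, it takes values in a fixed finite subset of $\Omega$. Such a set of roots generates a sublattice of finite index, and of index one in type A. Hence there are finitely many common zeros, and all their values lie in $\Omega$. The Nullstellensatz gives the claim.

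Now take $L=\mathfrak a$. On each coset of $\Lambda_0$, the coefficients of $D_{\mathfrak a}(\xi)$ satisfy a constant-coefficient linear recurrence in the direction of each simple root. The characteristic roots lie in $\Omega$. This proves part 3. ∎

**Proof of part 4.** For each pair $M\subset L$ of Levi subspaces with $\dim L=\dim M+1$, exclude the hyperplane $h^\perp\subset\mathfrak a$, where $h$ is normal to $M$ in $L$. Every remaining $\xi$ is $L$-generic for all $L$. If $\alpha$ is a root outside $L$, then
$$\langle\xi-\xi_L,\alpha\rangle=\langle\xi,\alpha-\alpha_L\rangle\ne0,$$
because $\alpha-\alpha_L$ is normal to $L$ in $L+\mathbb R\alpha$.

For strictly dominant $\xi$, Lemma 5.1 leaves only the term $L=0$ in (3.2). This term is $S(\xi)=S(\rho)$. It remains to show that the right side of (3.2) is unchanged when $\xi$ crosses an excluded hyperplane $h^\perp$ at a point $\xi_0$ lying on no other.

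The terms that can change come in pairs, indexed by Levi subspaces $M\perp h$ and $L=M\oplus\mathbb Rh$. For such a pair, put $y=\xi_0-(\xi_0)_L$ and $\xi=\xi_0\pm\varepsilon h$. Then $\xi-\xi_L=y$ and $\xi-\xi_M=y\pm\varepsilon h$, and no root outside $L$ is orthogonal to $y$. By (3.1), the pair contributes
$$S(y)\Big(D_L(\xi_0\pm\varepsilon h)+S_L(\pm h)D_M(\xi_0)\Big).$$
By part 1, this does not depend on the sign. ∎

## 6. Unstable terms

We prove Proposition 3.3.

**Proof of part 1.** Let $u\in W_L^m$. If $\sigma_u\theta_0$ is $L$-generic, the term of $Z_L$ indexed by $u$ does not jump.

Otherwise $\sigma_u\theta_0$ lies on a Levi hyperplane $M=L\cap h^\perp$. The corresponding $L$-wall has normal $(u_a^{-1}h)_a$, so we may scale $h$ to obtain $u\eta=(h,\dots,h)$. In particular, $u$ determines $h$ and $M$. Moreover,
$$\sigma_u(\theta_0\pm\varepsilon\eta)=\sigma_u\theta_0\pm m\varepsilon h .$$
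By Proposition 3.2(1), the vector $\sigma_u\theta_0$ is $M$-generic and $D_L(\sigma_u\theta)$ jumps by $(S_L(-h)-S_L(h))D_M(\sigma_u\theta_0)$.

Since $W_M$ fixes $h$, every element of the coset $W_M^mu$ gives the same $h$ and $M$. The sum of the jumps over this coset is
$$\operatorname{sgn}(u)\big(S_L(-h)-S_L(h)\big)Z_M(u\theta_0,uf).$$
Summing over cosets proves the claim. ∎

**Proof of part 2.** We induct on $\dim L$. For $L=0$ there are no unstable tuples, so let $L\neq0$.

For $u\in W_L^m$ we have $Z_L(u\theta,uf)=\operatorname{sgn}(u)Z_L(\theta,f)$. Also $Z_L$ is locally constant in $\theta$, and instability is an open condition. We may therefore assume that every $\theta^a$ lies in $L$, is $L$-generic, and is strictly dominant for $R_+\cap L$.

By Lemma 4.2, there is a linear form $\varphi$ on $L^m$ with $\varphi\le0$ on $\mathcal H_L$ and $\varphi(\theta)>0$. Let $\mathcal O$ be the open convex set of strictly dominant tuples on which $\varphi>0$. All its points are $L$-unstable.

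We first show that $Z_L(\cdot,f)$ is constant on the $L$-generic points of $\mathcal O$. Any two such points can be joined in $\mathcal O$ by a path crossing one $L$-wall at a time. Consider a term of the jump at a crossing point $\theta_0$, as in part 1. Suppose $u\theta_0$ were $M$-semistable. Since $\sigma_u\theta_0\in M$, there would be $A_a\in U_M\cdot u_a\theta_0^a\subset U_L\cdot\theta_0^a$ with $\sum_aA_a=0$. This contradicts $\theta_0\in\mathcal O$. Thus $u\theta_0$ is $M$-unstable, and the term vanishes by Lemma 4.1 and the induction hypothesis.

We now evaluate $Z_L$ at a convenient point of $\mathcal O$. Write $\varphi(\theta)=\sum_a\varphi_a(\theta^a)$. Some summand is positive; say $\varphi_1(\theta^1)>0$. Then
$$\theta'=(\theta^1,\varepsilon\theta^2,\dots,\varepsilon\theta^m)$$
is an $L$-generic point of $\mathcal O$, and $D_L(\sigma_u\theta')=D_L(u_1\theta^1)$ for every $u$. Hence
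$$Z_L(\theta',f)=\prod_{a=2}^m\Big(\sum_{u_a\in W_L}\operatorname{sgn}(u_a)\,u_af^a\Big)\cdot\sum_{u_1\in W_L}\operatorname{sgn}(u_1)\,(u_1f^1)\,D_L(u_1\theta^1).$$
By Lemma 4.1, the first factor is divisible by $\delta_L^{m-1}$. By Proposition 3.2(2), it annihilates the second. ∎

## 7. Semistable terms

We prove Proposition 3.4. The argument combines the codimension count for an unstable stratum [Ki] with the derivation of Horn inequalities from Schubert intersections [Kl, BS]. Compare also [BK], where the same combination of $\rho$-shifts appears.

**Proof of Proposition 3.4.** Let $n_\alpha$ be the number of indices $a$ with $w_a^{-1}\alpha\in R_+$. Expanding $\rho$ in (3.3) gives
$$\kappa(h,w)=\sum_{\alpha\in R,\ \langle\alpha,h\rangle>0}\langle\alpha,h\rangle\,(n_\alpha-1).\tag{7.1}$$
By semistability, there are $A_a\in U_L\cdot w_a\theta^a$ with $\sum_aA_a=h$. By admissibility, $h\neq0$, and the roots orthogonal to $h$ are those in $L$.

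Give $\mathfrak g=\operatorname{Lie}G$ a $U$-invariant Hermitian product, so that each $\operatorname{ad}A_a$ is self-adjoint. Let $\mathfrak g_s$ be the eigenspace of $\operatorname{ad}h$ with eigenvalue $s$. It is preserved by $U_L$ and by each $\operatorname{ad}A_a$.

For $s>0$, let $T_{a,s}\subset\mathfrak g_{-s}$ be the span of the eigenvectors of $\operatorname{ad}A_a$ with positive eigenvalue. Its codimension is the number of roots $\alpha$ with $\langle\alpha,h\rangle=s$ and $w_a^{-1}\alpha\in R_+$. A nonzero $y\in\bigcap_aT_{a,s}$ would satisfy
$$-s|y|^2=\sum_a\big([A_a,y],y\big)>0 .$$
So the intersection is zero, and the codimensions add up to at least $\dim\mathfrak g_{-s}$. In other words,
$$\sum_{\langle\alpha,h\rangle=s}(n_\alpha-1)\ge0\qquad\text{for every }s>0.\tag{7.2}$$
Together with (7.1), this gives $\kappa(h,w)\ge0$.

Now suppose $\kappa(h,w)=0$. We must show that $\theta\notin\mathcal H$. Let $\Pi$ be the parabolic subgroup with Lie algebra $\bigoplus_{s\ge0}\mathfrak g_s$, and let $o$ be the base point of $G/\Pi$. Let $B_a$ be the Borel subgroup whose Lie algebra is the sum of the nonnegative eigenspaces of $\operatorname{ad}A_a$.

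The tangent space of $B_ao$ at $o$ is $\bigoplus_{s>0}T_{a,s}$. These tangent spaces have zero intersection. Since equality holds in (7.2), their codimensions add up to $\dim G/\Pi$. Thus the orbits $B_ao$ meet transversally at $o$. By the implicit function theorem, the set
$$\Big\{(x_a)\in G^m:\ \bigcap_ax_a\overline{B_ao}\ne\varnothing\Big\}\tag{7.3}$$
contains a neighborhood of the identity. It is Zariski closed because $G/\Pi$ is projective, so it is all of $G^m$.

Identify $G/\Pi$ with $U\cdot h$ by $xo\mapsto x\cdot h$ for $x\in U$. We claim that
$$\langle A_a,y\rangle\ge\langle A_a,h\rangle\qquad\text{for all }y\in\overline{B_ao}.\tag{7.4}$$
Write $h$ as a positive combination of the weights $\omega_i$ on the edges of its face. Let $v_i$ be a unit vector of weight $\omega_i$ in the irreducible representation with that extreme weight. The group $\Pi$ preserves the line $\mathbb Cv_i$, and for $x\in U$,
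$$\langle A_a,x\cdot\omega_i\rangle=(A_axv_i,xv_i).$$
The vector $v_i$ is an eigenvector of $A_a$ with eigenvalue $\langle A_a,\omega_i\rangle$. If $xo\in\overline{B_ao}$, then $xv_i$ lies in the sum of the eigenspaces of $A_a$ with at least this eigenvalue. Hence $\langle A_a,x\cdot\omega_i\rangle\ge\langle A_a,\omega_i\rangle$, and (7.4) follows.

If $\theta\in\mathcal H$, there are $x_a\in U$ with $\sum_ax_a\cdot A_a=0$. Take $y$ in the corresponding intersection in (7.3). Then (7.4) gives
$$0=\sum_a\langle A_a,x_a^{-1}\cdot y\rangle\ge\sum_a\langle A_a,h\rangle=|h|^2>0,$$
a contradiction. ∎

## Appendix A. The degree

We prove Corollary 2.5(3). Here $q=1$, $d=\binom n2$, and $v(c)=\prod_{i<j}(c_i-c_j)$.

We quote two formulas. The evaluation formula [St] reads
$$P_\lambda(1^n)=C_0\,v(\lambda+k\rho)\,b_+(\lambda),$$
where $C_0>0$ depends only on $n$ and $k$. The binomial formula [OO] reads
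$$\frac{P_\lambda(1+x_1,\dots,1+x_n)}{P_\lambda(1^n)}=\sum_\pi B_\pi(\lambda)P_\pi(x).$$
The sum is over partitions with at most $n$ parts. Each $B_\pi$ is a polynomial of degree $|\pi|$, whose top homogeneous part $B^0_\pi$ is a nonzero multiple of $P_\pi$. The series $J(c,x)=\sum_\pi B^0_\pi(c)P_\pi(x)$ is the Bessel function of type A with multiplicity $k$.

**Proof of Corollary 2.5(3).** Let $D$ be the largest degree. Let $\phi(\lambda,\mu,\nu)$ be the function that equals, on each region, the homogeneous part of degree $D$ of the corresponding polynomial. By the evaluation formula,
$$C_0\sum_\lambda F^\lambda_{\mu\nu}\,v(\lambda+k\rho)\,\frac{P_\lambda(1+x)}{P_\lambda(1^n)}=b_-(\mu)b_-(\nu)\,P_\mu(1+x)P_\nu(1+x).$$
Suppose $\mu$ and $\nu$ each have $n$ distinct entries, and replace $(\mu,\nu,x)$ by $(N\mu,N\nu,x/N)$. The left side becomes a Riemann sum over dominant vectors $c=\lambda/N$ with $|c|=|\mu|+|\nu|$. Coefficientwise in $x$, we obtain
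$$N^{D+d+n-1}\Big(\int\phi(c,\mu,\nu)\,v(c)\,J(c,x)\,dc+o(1)\Big)=N^{2(2k-1)d}\big(C_1J(\mu,x)J(\nu,x)+o(1)\big),\tag{A.1}$$
where $C_1=C_1(\mu,\nu)>0$.

The constant terms in $x$ show that $D+d+n-1\ge2(2k-1)d$. If this inequality were strict, then $\phi(\cdot,\mu,\nu)\,v$ would be orthogonal to all symmetric polynomials. These separate dominant vectors, so the Stone–Weierstrass theorem would give $\phi(\cdot,\mu,\nu)=0$ almost everywhere. This is false when $\mu$ and $\nu$ come from a lattice point of a region at which $\phi\ne0$. Hence $D=(4k-3)d-n+1$. ∎

## Appendix B. Positivity of leading terms

It is conjectured that $J(\mu,x)J(\nu,x)$ is a positive mixture of Bessel functions for every real $k=\beta/2>0$. This is the positivity problem for $\beta$-addition [GM]. See [RV] for background, and [Me] for its recent solution in the high-temperature limit. We prove it on an open cone of spectra.

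Here $W$ may be any finite reflection group, with any invariant real multiplicities $k_\alpha\ge0$. The Dunkl operators are
$$T_\xi g(y)=\partial_\xi g(y)+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,\xi\rangle\frac{g(y)-g(s_\alpha y)}{\langle\alpha,y\rangle}.$$
The Dunkl kernel $\mathcal E(y,x)$ is entire and satisfies
$$T_\xi^y\mathcal E=\langle\xi,x\rangle\mathcal E,\qquad \mathcal E(0,x)=1,\qquad \mathcal E(wy,wx)=\mathcal E(y,x).$$
The Bessel function is $J(y,x)=|W|^{-1}\sum_w\mathcal E(wy,x)$ [RV].

**Proposition B.1.** *Let $y$ be strictly dominant, and suppose $\langle\alpha,y\rangle\ge|\langle\alpha,wz\rangle|$ for all $\alpha\in R_+$ and $w\in W$. Then there is a dominant random vector $c\in y+\operatorname{conv}(Wz)$ such that $J(y,x)J(z,x)=\mathbb E\,J(c,x)$ for all $x$.*

*Proof.* Fix $x$, and put
$$u(p,p')=\frac1{|W|}\sum_{w\in W}\mathcal E(p,wx)\,\mathcal E(p',wx).$$
Then $T^p_\xi u=T^{p'}_\xi u$ and $u(s_\alpha p,p')=u(p,s_\alpha p')$. Take $p=tv$ and $\xi=v$. The function $g(t,v,p')=u(tv,p')$ then satisfies
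$$-\partial_tg+\langle v,\nabla_{p'}g\rangle+\sum_{\alpha\in R_+}k_\alpha\Big(\frac1t-\frac{\langle\alpha,v\rangle}{\langle\alpha,p'\rangle}\Big)\big(g(t,s_\alpha v,p')-g(t,v,p')\big)=0.\tag{B.1}$$

Run a process $(v_t,y_t)$ as $t$ decreases from $1$ to $0$. Let $v_1$ be uniform on $Wz$, let $y_t=y+\int_t^1v_s\,ds$, and let $v_t$ jump to $s_\alpha v_t$ at rate
$$k_\alpha\Big(\frac1t-\frac{\langle\alpha,v_t\rangle}{\langle\alpha,y_t\rangle}\Big).$$
The hypothesis gives $\langle\alpha,y_t\rangle\ge t\langle\alpha,y\rangle\ge t|\langle\alpha,v_t\rangle|$. So the rates lie in $[0,2k_\alpha/t]$, and the process is well defined on $(0,1]$. It does not depend on $x$.

By (B.1), $\mathbb E\,u(tv_t,y_t)$ is constant in $t$. At $t=1$ it equals $J(z,x)J(y,x)$. As $t\to0$ it tends to $\mathbb E\,J(y_0,x)$, by bounded convergence. Take $c=y_0$. ∎

In type A, the hypothesis for $(y,z)=(\mu,\nu)$ is $\mu_i-\mu_{i+1}\ge\nu_1-\nu_n$ for all $i$. For integer $k$, comparison with (A.1) shows that $\phi(c,\mu,\nu)v(c)\,dc$ is a positive multiple of the law of $c$. The leading term $\phi$ is therefore nonnegative in this range.
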